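# Many Body Localization Requires Exponentially Rigid Correlations in Fock Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of interacting spinless fermions is a tight-binding model on Fock space with strongly correlated site energies. Numerical work suggests that it is many body localized only when the covariance of these energies is linear in Hamming distance. We prove a necessary condition for localization that holds for every Gaussian Fock space potential whose change under one hop has bounded mean square. The covariance matrix must have an eigenvalue that is exponentially small in the number of sites $N$. If its least eigenvalue is at least $e^{-o(N)}$, almost all eigenstates are locally at infinite temperature, for any interaction, any disorder strength and any nonzero hopping. The exponential scale is optimal: the strongly disordered Anderson insulator survives an uncorrelated Fock space potential of amplitude $4^{-N}$. This yields a nonlinear family of covariances that passes from localized to thermal as the correlation strength is lowered by an exponentially small amount.

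## I. Introduction

Disorder localizes non-interacting particles in one dimension [1]. Many body localization (MBL) is the survival of this effect in the presence of interactions [2–4]. Local observables then remember the initial state for all times, and the eigenstate thermalization hypothesis (ETH) fails.

In the occupation basis, the interacting Anderson chain becomes a single particle hopping on a graph whose degree grows with $N$. Its exponentially many site energies are built from only $N$ random numbers, and the resulting correlations are essential for localization [5]. Ghosh, Acharya, Sahu and Mukerjee [6] asked which correlations suffice. They prescribed the covariance $\mathrm{Cov}(r)$ as a function of Hamming distance $r$ and diagonalized chains with $N\le16$. Of the forms they tried, only the linear one gave a localized phase.

Roy and Logan [7] later derived, within a self-consistent mean-field theory, the necessary condition $\mathrm{Cov}(r)/\mathrm{Cov}(0)\to1$ at fixed $r$. Scoquart, Gornyi and Mirlin [8] argued that models meeting this condition can still have a critical disorder that diverges with $N$. These criteria are not theorems, and they do not determine how much uncorrelated disorder a localized chain can tolerate.

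We show that it tolerates only an exponentially small amount. The result holds within the class of maximally correlated models allowed by Ref. [7], and it assumes nothing about the spectrum or eigenstates of the unperturbed chain.

Golden rule estimates that compare small couplings with an exponentially small level spacing are standard [9]. They are controlled in the Rosenzweig–Porter model [10,11], and were developed field-theoretically for an SYK model with a diagonal Fock space potential [12]. In those models the mixing comes from dense random couplings. Here the perturbation is diagonal, the hopping is fixed and local, and the local density of states may be singular. A different rigorous instability, for translation-invariant systems, is proved in Ref. [13].

Section II defines the models. Section III introduces the diagnostic and two lemmas, and Section IV states the theorems and applies them. The proofs are in the appendices.

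## II. Model

We take $m=N/2$ spinless fermions on an open or periodic chain of $N$ sites. Let $x$ label the $D=\binom Nm$ occupation states, and put $P_x=|x\rangle\langle x|$ and $\tau=D^{-1}\mathrm{tr}$. The Hamiltonian is

$$H=K+U,\qquad K=-\sum_j\big(t_1c_j^\dagger c_{j+1}+t_2c_j^\dagger c_{j+2}+\mathrm{h.c.}\big),\qquad U=\sum_xU(x)P_x ,$$

with $t_1\ne0$. The vector $(U(x))$ is Gaussian with arbitrary mean and covariance matrix. The mean may include an interaction $V\sum_jn_jn_{j+1}$.

Let $x^j$ be $x$ with the occupations of sites $j$ and $j+1$ exchanged. We assume that, for a constant $W$ independent of $N$,

$$\mathbb E\,[U(x)-U(x^j)]^2\le W^2\quad\text{for all }x,j.\tag{1}$$

For a covariance that depends only on $r$, one can take $W^2=2[\mathrm{Cov}(0)-\mathrm{Cov}(2)]+V^2$.

Let $\lambda_{\min}$ be the least eigenvalue of the covariance matrix. If $\lambda_{\min}\ge\delta^2$, we may write

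$$U(x)=U'(x)+v_x,\tag{2}$$

where the $v_x$ are independent centered Gaussians of variance $\delta^2$, independent of $U'$. The proof of ergodicity uses only (1) and (2), so $U'$ need not be Gaussian.

We apply the results to three families.

- **Case-A:** $\mathrm{Cov}(r)=(1-a)\,m(1-\gamma r/N)+a\,m\,\mathbf 1_{r=0}$, with $0<\gamma\le2$. This interpolates between the linear and uncorrelated forms of Ref. [6].
- **Case-B:** $\mathrm{Cov}(r)=\mathrm{Cov}_0(r)+\delta^2\mathbf 1_{r=0}$, where $\mathrm{Cov}_0$ is constant or is any of the polynomial or exponential forms of Ref. [6].
- **Case-C:** $\mathrm{Cov}(r)=m\sum_{p\ge1}\beta_p(1-r/N)^p$, with $\beta_p\ge0$, $\sum\beta_p=1$ and $\sum p\beta_p<\infty$.

## III. Method and Analysis

Fix $\ell$. A *local family* consists of deterministic, Hermitian, number-conserving operators $O_i$ on the sites $i,\dots,i+\ell-1$, with $\|O_i\|\le1$ and $\tau(O_i)=0$. We set $O_i=0$ if the block does not fit in the chain. The basic example is $O_i=2n_i-1$.

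For an observable $O$, define its time average and its memory by

$$A_\eta=2\eta\int_0^\infty e^{-2\eta t}e^{iHt}Oe^{-iHt}dt,\qquad q_O(\eta)=\mathbb E\,\tau(A_\eta^2)=\frac1D\,\mathbb E\sum_{\alpha,\beta}\frac{4\eta^2|O_{\alpha\beta}|^2}{4\eta^2+(E_\alpha-E_\beta)^2},$$

where $\alpha,\beta$ label eigenstates. The site average $q(\eta)=N^{-1}\sum_iq_{O_i}(\eta)$ lies in $[0,1]$ and is non-decreasing in $\eta$. For every $\eta>0$,

$$q(\eta)\ \ge\ q_{\rm ETH}:=\frac1{ND}\sum_{i,\alpha}\mathbb E\,\langle\alpha|O_i|\alpha\rangle^2 .$$

In an MBL phase $q_{\rm ETH}$ stays positive for $O_i=2n_i-1$. Its vanishing for all local families is the weak ETH at infinite temperature.

Let $G=(H-E-i\eta)^{-1}$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. We write

$$\langle\!\langle F\rangle\!\rangle=\frac{\eta}{\pi D}\,\mathbb E\int F\,dE,\qquad |||X|||^2=\langle\!\langle\|X\|_2^2\rangle\!\rangle .$$

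Since $\int GG^\dagger dE=\pi/\eta$, we have $|||G|||=1$. Likewise $|||XG|||^2=\mathbb E\,\tau(X^\dagger X)$ when $X$ does not depend on $E$.

The first lemma says that when the memory has a plateau, its value can be read off from the energy and a single configuration.

**Lemma 1.** *Assume (2). Let $O$ be deterministic and Hermitian with $\|O\|\le1$. Let $0<s\le\min(\delta,1/2)$ and $\eta=s^4$, and put*

$$d^2=q_O(s)-q_O(\eta),\qquad b=\Big\langle\!\!\Big\langle\sum_x\|Gx\|^2\,\mathbf 1(\mathrm{Im}\,G_{xx}<s)\Big\rangle\!\!\Big\rangle,\qquad\theta=(d+\sqrt s+b)^{1/2}.$$

*There are disorder-dependent numbers $\mu(x,E)\in[-1,1]$ such that $M=\sum_x\mu(x,E)P_x$ satisfies, with a universal constant $C$,*

$$|||[M,G]|||\le C\theta,\qquad\big|\langle\!\langle\mathrm{tr}\,MG^\dagger OG\rangle\!\rangle-q_O(\eta)\big|\le C\theta.\tag{3}$$

Let $\Delta$ delete the off-diagonal elements in the occupation basis, and let $S$ denote entropy. The relative entropy of coherence [14] is $\mathrm{Coh}(\rho)=S(\Delta\rho)-S(\rho)$. It has been used as a numerical probe of MBL [15]. The second lemma says that a stationary state needs extensive coherence to keep a local memory.

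**Lemma 2.** *Fix $t_1\neq0$, $t_2$, $W$, $\ell$ and $\epsilon>0$. There are $\kappa>0$ and $N_0$ such that the following holds for $N\ge N_0$. Assume (1), and let $\rho$ be a random density matrix with*

$$\mathbb E[\rho\,|\,U]=\mathbb 1/D,\qquad\mathbb E\,\mathrm{Coh}(\rho)\le\kappa N,\qquad\mathbb P(\mathrm{Var}_\rho H>\kappa)\le\kappa .$$

*Then $N^{-1}\sum_i\mathbb E|\mathrm{tr}\,\rho O_i|\le\epsilon$ for every local family.*

The two lemmas fit together as follows. A bounded monotone function has plateaus, so Lemma 1 applies at some time scale that is polynomial in $1/\delta$. Specifying the energy at that resolution takes only $O(\ln(1/\delta))$ bits. Sorting states by their memory therefore produces nearly stationary states with little coherence, and Lemma 2 shows that these states have no memory.

## IV. Results

**Theorem 1.** *Fix $t_1\ne0$, $t_2$, $W$, $\ell$ and $\epsilon>0$. There are $c>0$, $\nu$ and $N_0$ such that the following holds for $N\ge N_0$. If (1) holds and $\lambda_{\min}\ge\delta^2$ for some $\delta\in[e^{-cN},N^{-7}]$, then every local family satisfies*

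$$q_{\rm ETH}\le q(\delta^\nu)\le\epsilon .$$

Any $\lambda_{\min}\ge e^{-2cN}$ qualifies, by the choice $\delta=e^{-cN}$. Hence **a chain that keeps a nonzero local memory must have an exponentially small $\lambda_{\min}$.**

If $\lambda_{\min}\ge e^{-o(N)}$, we can apply the theorem to a basis of observables on a block. The reduced state of a typical eigenstate on a typical block of $\ell$ sites then converges to $2^{-\ell}\mathbb 1$.

The next theorem shows that the exponential scale cannot be improved.

**Theorem 2.** *Let $U(x)=\sum_jh_jn_j+v_x$, with independent centered Gaussian $h_j$ of variance $\sigma^2$ and with $v_x$ as in (2). For every $\epsilon\in(0,1)$ there is $t_*>0$ with the following property. Suppose that $|t_1|,|t_2|\le t_*\sigma$, that $\delta\le4^{-N}$ and that $N$ is large. Then for each site $i$, with probability at least $1-\epsilon$, every eigenstate has $|\langle2n_i-1\rangle|\ge1-\epsilon$.*

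***Case-A:*** Here $\lambda_{\min}\ge am$ and $\mathrm{Cov}(0)-\mathrm{Cov}(2)=(1-a)\gamma+am$. By Theorem 1, for any $V$ and any nonzero hopping,

$$q_{\rm ETH}\le\epsilon\quad\text{if}\quad e^{-2cN}\le am\le1 .$$

In particular, any MBL phase at $a=0$ is destroyed by an exponentially small $a$.

For the converse, let $\bar h$ be the mean of the $h_j$. The potential $\sum_j(h_j-\bar h)n_j$ has covariance $\sigma^2m(\tfrac12-r/N)$. Up to a global energy shift, Case-A with $V=0$ is therefore the model of Theorem 2, with $\sigma^2=(1-a)\gamma$ and $\delta^2=am$. For weak hopping and $O_i=2n_i-1$,

$$q_{\rm ETH}\ge(1-\epsilon)^3\quad\text{if}\quad am\le16^{-N}.$$

At fixed variance $\mathrm{Cov}(0)=m$, this nonlinear family thus changes from localized to thermal, and the change occurs where $\ln(1/a)$ is of order $N$.

***Case-B:*** With its parameters fixed, each $\mathrm{Cov}_0$ obeys (1). The weak ETH holds whenever $e^{-o(N)}\le\delta\le1$.

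***Case-C:*** A jump at $r=0$ is not needed. The matrix $1-r/N=m^{-1}\sum_jn_j(x)n_j(y)$ is a Gram matrix, so its entrywise powers are positive semidefinite. For $p\ge2N\ln N$, the off-diagonal row sums of the $p$-th power are at most $(1+e^{-p/N})^N-1\le\frac12$. Hence

$$\lambda_{\min}\ge\frac m2\sum_{p\ge2N\ln N}\beta_p,\qquad\mathrm{Cov}(0)-\mathrm{Cov}(2)\le\sum_pp\beta_p .$$

The weak ETH follows, for example, if $\beta_p$ has a tail proportional to $e^{-\sqrt p}$. Such covariances are infinitely differentiable in $r/N$ and can be arbitrarily close to linear.

## V. Conclusions

Localization of a fermion chain requires its Fock space energies to obey some linear relation to exponential accuracy. This condition is much stronger than $\mathrm{Cov}(r)/\mathrm{Cov}(0)\to1$. It holds with interactions, does not require the covariance to depend only on Hamming distance, and has the optimal order in $N$.

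The results have the following limits.

- They concern typical eigenstates and local observables. They do not address level statistics or nonzero energy density.
- Localization is proved only for $V=0$ and weak hopping.
- In Case-A we determine the order of $\ln(1/a)$ at the change of behavior, but not a single critical constant.
- Theorem 1 does not cover the uncorrelated potential at full variance $m$, which violates (1). Nor does it cover purely polynomial or exponential covariances, whose $\lambda_{\min}$ is too small.

## Appendix A: Proof of Lemma 1

Write $A=A_\eta$, $A'=A_s$, $R=A-A'$ and $\langle X,Y\rangle=\mathrm{tr}\,X^\dagger Y$. Both $A$ and $A'$ are Hermitian with norm at most one.

**1. Time averages.** In the eigenbasis, with $\omega=E_\alpha-E_\beta$,

$$A_{\alpha\beta}=\frac{2\eta\,O_{\alpha\beta}}{2\eta-i\omega},\qquad A=\frac\eta\pi\int G^\dagger OG\,dE .$$

The quantities $d^2$, $\mathbb E\tau(R^2)$ and $|||[A',G]|||^2$ all have the form

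$$\frac1D\,\mathbb E\sum_{\alpha,\beta}\frac{4k\,\omega^2|O_{\alpha\beta}|^2}{(4s^2+\omega^2)(4\eta^2+\omega^2)},$$

with $k=s^2-\eta^2$, $k=(s-\eta)^2$ and $k=2s^2$ respectively. Therefore

$$|||RG|||\le d,\qquad|||[A',G]|||\le2d.\tag{A1}$$

Let $\partial_x=\partial/\partial v_x$. Differentiating $2\eta A-i[H,A]=2\eta O$ gives

$$2\eta\,\partial_xA-i[H,\partial_xA]=i[P_x,A].$$

For every $X$ we have $G^\dagger(2\eta X-i[H,X])G=i(G^\dagger X-XG)$. Hence

$$G^\dagger[P_x,A]G=G^\dagger\partial_xA-(\partial_xA)G.\tag{A2}$$

The differentiated equation at scale $s$ gives $\|\partial_xA'\|_2\le\|[P_x,A']\|_2/(2s)$. Since $\sum_x\|[P_x,A']\|_2^2\le2D$, we get $\sum_x\|\partial_xA'\|_2^2\le D/(2s^2)$.

**2. Weights.** Put

$$w_x=(s+\mathrm{Im}\,G_{xx})^{-1}.$$

These weights compensate for peaks in the local density of states. The Ward identity $\|Gx\|^2=\|G^\dagger x\|^2=\mathrm{Im}\,G_{xx}/\eta$ gives $w_x\|Gx\|^2\le1/\eta$. For any $X$ and any Hermitian $Y$ it follows that

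$$\sum_xw_x\|G^\dagger P_xX\|_2^2\le\frac{\|X\|_2^2}\eta,\qquad\sum_xw_x\|XP_xG\|_2^2\le\frac{\|X\|_2^2}\eta,\qquad\sum_xw_x\|G^\dagger[P_x,Y]G\|_2^2\le\frac{4\|YG\|_2^2}{\eta}.\tag{A3}$$

Since $w_x\le1/s$, the last bound of step 1 gives

$$\eta\,\Big\langle\!\!\Big\langle\sum_xw_x\|(\partial_xA')G\|_2^2\Big\rangle\!\!\Big\rangle\le\frac{\eta}{2s^3}=\frac s2.\tag{A4}$$

Define

$$B_x=G^\dagger[P_x,A']G,\qquad\Gamma=\eta\,\Big\langle\!\!\Big\langle\sum_xw_x\|B_x\|_2^2\Big\rangle\!\!\Big\rangle .$$

By (A3), $\Gamma\le4$. We will show that

$$\Gamma\le28d+3\sqrt s.\tag{A5}$$

The matrix $B_x$ is anti-Hermitian, and $(\partial_xR)G=\partial_x(RG)+RGP_xG$. Equation (A2) therefore yields

$$\|B_x\|_2^2=-2\,\mathrm{Re}\big\langle B_x,\ \partial_x(RG)+RGP_xG+(\partial_xA')G\big\rangle-\big\langle B_x,G^\dagger[P_x,R]G\big\rangle.\tag{A6}$$

Multiply by $\eta w_x$, sum over $x$ and apply $\langle\!\langle\cdot\rangle\!\rangle$. By Cauchy–Schwarz, (A1), (A3) and (A4), the last three terms contribute at most $4d$, $3\sqrt s$ and $4d$.

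**3. Integration by parts.** For fixed $U'$ and $E$, the matrices $F_x=w_xB_x$ and $RG$ are smooth in $v$ and bounded together with their derivatives. Gaussian integration by parts bounds the remaining term of (A6) by $2\eta\,|||\Psi|||\,d$, where

$$\Psi=\sum_x(\delta^{-2}v_x-\partial_x)F_x .$$

It remains to show that $\eta\,|||\Psi|||\le10$. The standard formula for the variance of a Gaussian divergence [16] reads

$$\mathbb E\|\Psi\|_2^2=\delta^{-2}\,\mathbb E\sum_x\|F_x\|_2^2+\mathbb E\sum_{x,y}\langle\partial_yF_x,\partial_xF_y\rangle .$$

The first sum contributes at most $\eta\Gamma/(s\delta^2)\le4$ to $\eta^2|||\Psi|||^2$. By the weighted arithmetic–geometric mean inequality, the second sum is at most

$$\sum_{x,y}\frac{w_y}{w_x}\|\partial_yF_x\|_2^2\le2\sum_{x,y}w_xw_y\Big[(\partial_y\ln w_x)^2\|B_x\|_2^2+\|\partial_yB_x\|_2^2\Big].\tag{A7}$$

From $\mathrm{Im}\,G_{xx}=\eta\|Gx\|^2$ and $\partial_yG=-GP_yG$ we get

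$$|\partial_y\ln w_x|\le2\eta w_x\|Gx\|\,\|Gy\|\,|G_{yx}| .$$

Consequently

$$\sum_yw_y(\partial_y\ln w_x)^2\le4\eta w_x^2\|Gx\|^4\le4/\eta .$$

The first term of (A7) thus contributes at most $8\Gamma\le32$. For the second term, use

$$\partial_yB_x=-G^\dagger P_yB_x-B_xP_yG+G^\dagger[P_x,\partial_yA']G .$$

Apply (A3) in $y$ to the first two pieces. Apply (A3) in $x$, followed by (A4), to the third. The contribution is at most $6(\Gamma+\Gamma+2s)\le54$.

Altogether $\eta^2|||\Psi|||^2\le90$, which proves (A5).

**4. Construction of $M$.** With $u=G^\dagger x$ and $u'=G^\dagger A'x$ we have $B_x=|u\rangle\langle u'|-|u'\rangle\langle u|$. Hence

$$\|B_x\|_2^2=2\|u\|^2\|u'\|^2-2\,\mathrm{Re}\big(\langle u|u'\rangle^2\big)\ge2\|u\|^2\min_{\mu\in\mathbb R}\|u'-\mu u\|^2 .$$

Define $\mu(x,E)=\langle u|A'|u\rangle/\|u\|^2$. This number lies in $[-1,1]$ and minimizes $\|(A'-\mu)u\|$.

If $\mathrm{Im}\,G_{xx}\ge s$, then $w_x\|u\|^2\ge1/(2\eta)$. Since $A'u-u'=[A',G^\dagger]x$, we obtain

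$$\|(A'-\mu(x,E))u\|^2\le2\eta w_x\|B_x\|_2^2+2\|[A',G^\dagger]x\|^2 .$$

For the other $x$ the left side is at most $\|u\|^2$. Summing over $x$ gives

$$|||A'G^\dagger-G^\dagger M|||^2\le2\Gamma+8d^2+b\le C\theta^2 .$$

Put $X=A'-M$. By (A1), $|||G^\dagger X|||\le C\theta$. Since $X$ is Hermitian and $G$ is normal, $GX$, $XG$ and $XG^\dagger$ have the same norm as $G^\dagger X$. The first bound in (3) now follows from $[M,G]=[A',G]-[X,G]$.

For the second bound, note that

$$\langle\!\langle\mathrm{tr}\,A'G^\dagger OG\rangle\!\rangle=\mathbb E\tau(A'A)=q_O(\eta)-\mathbb E\tau(RA).$$

The last term is at most $d\le\theta$ in absolute value. Replacing $A'$ by $M$ on the left costs at most $|||XG^\dagger|||\,|||OG|||\le C\theta$. ∎

## Appendix B: Proof of Lemma 2

Fix a window length $L\ge\ell$. Let $I_i=\{i,\dots,i+L-1\}$, and let $\Lambda_i$ be $I_i$ enlarged by two sites on each side. We discard the $O(L)$ indices for which $\Lambda_i\not\subset\{1,\dots,N\}$. Constants $C_L$ depend only on $L,t_1,t_2,W$.

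**1. Local coherences are small.** Let $\Delta_\Lambda$ dephase the occupations in $\Lambda$, and put

$$\chi_i=\|\Delta_{\Lambda_i^c}\rho-\Delta\rho\|_1 .$$

Take disjoint blocks $\Lambda_{i_1},\Lambda_{i_2},\dots$, and let $\rho_k$ be $\rho$ dephased on the first $k$ of them. Monotonicity of relative entropy under $\Delta_{\Lambda_{i_k}^c}$ and Pinsker's inequality [17] give

$$S(\rho_k)-S(\rho_{k-1})=S(\rho_{k-1}\|\rho_k)\ge S(\Delta_{\Lambda_{i_k}^c}\rho\,\|\,\Delta\rho)\ge\tfrac12\chi_{i_k}^2 .$$

The left sides sum to at most $\mathrm{Coh}(\rho)$. The blocks split into $L+4$ disjoint families, so

$$N^{-1}\sum_i\mathbb E\chi_i^2\le2(L+4)\kappa.\tag{B1}$$

If $X$ has zero diagonal and only connects configurations that agree outside $\Lambda_i$, then

$$|\mathrm{tr}\,\rho X|\le\chi_i\|X\|.\tag{B2}$$

Choosing the phases in $X$ appropriately gives $\sum_{x:\,x^j\ne x}|\rho(x,x^j)|\le\chi_i$ whenever $j,j+1\in I_i$.

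**2. Stationarity implies local exchangeability.** Let $\phi$ be a real function of the occupations in $I_i$ with $|\phi|\le1$. For $j,j+1\in I_i$, put $\phi^j(x)=\phi(x^j)$ and

$$Y=\sum_x[\phi(x)-\phi^j(x)]\,|x^j\rangle\langle x| .$$

This is an even operator on $I_i$, with $\|Y\|\le2$.

The commutator $[K,Y]$ acts on $\Lambda_i$ and has norm at most $C_L$. Its diagonal is $-2t_1(\phi-\phi^j)$, and (B2) controls its off-diagonal part.

For the potential, use Cauchy–Schwarz and $2|\rho(x,x^j)|\le\rho(x,x)+\rho(x^j,x^j)$ to get

$$|\mathrm{tr}\,\rho[U,Y]|\le2\chi_i^{1/2}\Big(\sum_x\rho(x,x)\,[U(x)-U(x^j)]^2\Big)^{1/2}.$$

By (1) and $\mathbb E[\rho|U]=\mathbb 1/D$, its expectation is at most $2W(\mathbb E\chi_i)^{1/2}$.

Finally, $|\mathrm{tr}\,\rho[H,Y]|\le4(\mathrm{Var}_\rho H)^{1/2}\le4\sqrt\kappa$ outside an event of probability $\kappa$. On that event we use $|\phi-\phi^j|\le2$. Thus, uniformly in $\phi$ and $j$,

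$$\mathbb E|\mathrm{tr}\,\rho(\phi-\phi^j)|\le C_L\big[\sqrt\kappa+(\mathbb E\chi_i)^{1/2}\big].\tag{B3}$$

**3. Averaging over the window.** This step follows the one-block estimate of hydrodynamic theory [18]. Let $\phi$ be the diagonal part of $O_i$. By (B2), $|\mathrm{tr}\,\rho(O_i-\phi)|\le2\chi_i$.

Let $\bar\phi$ be the average of the permuted functions $\phi^\pi$ over all permutations $\pi$ of $I_i$. Each permutation is a product of at most $L^2$ adjacent exchanges. So (B3), with a larger $C_L$, also bounds $\mathbb E|\mathrm{tr}\,\rho(\phi-\bar\phi)|$.

Since $\mathbb E\rho=\mathbb 1/D$, we have $\mathbb E|\mathrm{tr}\,\rho\bar\phi|\le\tau(\bar\phi^2)^{1/2}$. Moreover, $\tau(\bar\phi^2)$ is the average of $\tau(\phi\phi^\pi)$ over $\pi$. The two supports intersect with probability at most $\ell^2/L$. When they are disjoint, $\tau(\phi\phi^\pi)\to0$ uniformly as $N\to\infty$, because $\tau(\phi)=0$ and any $2\ell$ occupations become independent.

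Together with (B1), this gives

$$N^{-1}\sum_i\mathbb E|\mathrm{tr}\,\rho O_i|\le C_L\kappa^{1/4}+\ell/\sqrt L+o(1).$$

Choose $L$ large, then $\kappa$ small, then $N$ large. ∎

## Appendix C: Proof of Theorem 1

**1. Choice of scale.** Fix an integer $J$, and put $s_k=\delta^{4^k}$ for $0\le k\le J$. Since $q$ is monotone with values in $[0,1]$, some $k<J$ satisfies $q(s_k)-q(s_{k+1})\le1/J$. Take $s=s_k$ and $\eta=s^4$.

Consider the following random experiment. Draw the disorder. Then draw $(E,x,y)$ with probability density $(\eta/\pi D)|G_{yx}|^2$. Independently, draw $u$ uniformly from $[-1,1]$.

Given the disorder, $E$ is a uniformly chosen eigenvalue plus $\eta$ times a standard Cauchy variable. Any two configurations are joined by at most $N^2$ nearest neighbor hops, so (1) gives $\mathbb E\,\tau[(H-\tau(H))^2]\le CN^4$.

The number $b$ of Lemma 1 is the probability that $\mathrm{Im}\,G_{xx}<s$. Let $b'$ be the probability that $\tau(\mathrm{Im}\,G)<s$. The density of $(E,x)$ is $\mathrm{Im}\,G_{xx}/(\pi D)$. Splitting the energy axis at $|E-\tau(H)|=E_0=s^{-1/3}$ gives

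$$b,\ b'\le sE_0+CN^4E_0^{-2}+2\eta/E_0\le CN^4s^{2/3}=o(1),$$

because $s\le N^{-7}$.

Apply Lemma 1 to each $O_i$, obtaining $\mu_i$, $M_i$ and $\theta_i$. By concavity,

$$\bar\theta:=N^{-1}\sum_i\theta_i\le J^{-1/4}+o(1).$$

**2. States sorted by memory.** Define labels $Q_i(x)=\mathrm{sign}(\mu_i(x,E)-u)$ and $Q(x)=(Q_i(x))_i$. The average of $Q_i(x)$ over $u$ is $\mu_i(x,E)$. By (3),

$$\mathbb P\big(Q_i(x)\ne Q_i(y)\big)=\tfrac12\mathbb E|\mu_i(x,E)-\mu_i(y,E)|\le\tfrac12|||[M_i,G]|||\le C\theta_i.\tag{C1}$$

Let $\Pi$ project onto the configurations that have the same label as $x$, and put

$$\rho=\frac{G\Pi G^\dagger}{\mathrm{tr}\,G\Pi G^\dagger}.$$

Given the disorder, $E$ and $u$, the mean of $\rho$ is $\rho_E=GG^\dagger/\|G\|_2^2$. Averaging also over $E$ gives $\mathbb 1/D$.

Summing over labels and averaging over $u$ shows that

$$\mathbb E[Q_i(x)\,\mathrm{tr}\,\rho O_i]=\langle\!\langle\mathrm{tr}\,M_iG^\dagger O_iG\rangle\!\rangle .$$

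Hence (3) yields

$$q(\eta)\le C\bar\theta+N^{-1}\sum_i\mathbb E|\mathrm{tr}\,\rho O_i|.\tag{C2}$$

**3. Coherence and energy variance.** Condition on the disorder, $E$ and $u$, and write $Q=Q(x)$. Given $Q$, the law of $y$ is the diagonal of $\rho$. The upper bound on the entropy of a mixture [17] gives $\mathbb ES(\rho)\ge S(\rho_E)-S(Q)$. Therefore

$$\mathbb E\,\mathrm{Coh}(\rho)\le S(y|Q)+S(Q)-S(\rho_E)\le\ln D-S(\rho_E)+S(Q|y).$$

Each $Q_i(y)$ is a function of $y$. So $S(Q|y)$ is at most the sum over $i$ of the binary entropies of the events $Q_i(x)\ne Q_i(y)$. The binary entropy of $p$ is at most $2\sqrt p$. By (C1), the full expectation of $S(Q|y)$ is at most $CN\bar\theta^{1/2}$.

Outside the event of probability $b'$, we have $\|G\|_2^2\ge Ds/\eta$. Since $\|G\|\le1/\eta$, this implies

$$\ln D-S(\rho_E)\le\ln(D\|\rho_E\|)\le\ln\frac1{s\eta}\le5\cdot4^JcN,\qquad\mathrm{tr}\,\rho_E(H-E)^2\le\frac D{\|G\|_2^2}\le s^3 .$$

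On the exceptional event we use $\ln D\le N$. Removing the conditioning gives

$$N^{-1}\mathbb E\,\mathrm{Coh}(\rho)\le5\cdot4^Jc+b'+C\bar\theta^{1/2},\qquad\mathbb P(\mathrm{Var}_\rho H>\kappa)\le b'+s^3/\kappa .$$

Take $\kappa$ from Lemma 2 with tolerance $\epsilon/2$. Choose $J$ so that $C\bar\theta^{1/2}\le\kappa/3$ and $C\bar\theta\le\epsilon/2$ for large $N$. Then put $c=\kappa/(15\cdot4^J)$ and $\nu=4^J$.

For large $N$, Lemma 2 applies to $\rho$, and (C2) gives $q(\delta^\nu)\le q(\eta)\le\epsilon$. ∎

## Appendix D: Proof of Theorem 2

Set $\sigma=1$ and $\vartheta=\epsilon^2/9$. Let $T$ be the one-particle Hamiltonian, $T'$ its restriction to the sites other than $i$, and $\mathbf t$ the vector of hoppings out of $i$.

We use the following bound of Aizenman and Molchanov [19]. For sufficiently small $t_*$,

$$\sum_j\mathbb E\,|(T'-e)^{-1}_{jl}|^{1/2}\le C,$$

uniformly in $N$, in the site $l$ and in real $e$. It follows that $Z(e)=\|(T'-e)^{-1}\mathbf t\|^2$ satisfies $\mathbb EZ(e)^{1/4}\le C\sqrt{t_*}$.

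**1. One orbital carries most of the weight at $i$.** We use rank-one spectral averaging [20]. Fix all $h_j$ with $j\ne i$. The eigenvalues of $T$ that depend on $h_i$ solve

$$h_i=e-\langle\mathbf t|(e-T')^{-1}|\mathbf t\rangle .$$

There is one branch $e_k(h_i)$ in each interval cut out by the poles of the right side. Its eigenvector has weight

$$p_k=\frac{de_k}{dh_i}=\frac1{1+Z(e_k)}$$

at site $i$. The other eigenvalues are constant and have $p_k=0$. Also $\sum_kp_k=1$.

Changing variables from $h_i$ to $e_k$ gives, for any $E_0>0$,

$$\mathbb P\big(\max_kp_k<1-\vartheta\big)\le\mathbb E\sum_kp_k\mathbf 1(p_k<1-\vartheta)\le E_0\sup_e\mathbb P(Z(e)>\vartheta)+\frac{1+4t_*^2}{E_0^2}.$$

The last term bounds the weight outside $[-E_0,E_0]$ by the second moment $\mathbb E\langle i|T^2|i\rangle$. The right side is at most $\epsilon/2$ if we take $E_0$ large and then $t_*$ small.

**2. Its occupation is protected by a gap.** The function $Z$ is convex between poles, so $\{h_i:p_k\ge1-\vartheta\}$ is an interval. On this interval, every combination

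$$F=e_k+\sum_{l\ne k}\xi_le_l,\qquad\xi_l\in\{0,\pm1\},$$

has derivative at least $1-2\vartheta\ge\frac12$. The probability that $p_k\ge1-\vartheta$ and $|F|<g$ is therefore at most $2g$.

Take $g=(7/2)^{-N}$. A union bound over $k$ and $\xi$ excludes all these events with probability $1-o(1)$.

Let $\tilde n_k$ be the occupation of the orbital found in step 1. For $v=0$, many body levels with different values of $\tilde n_k$ differ by some $\pm F$. They are therefore at least $g$ apart.

**3. Adding the uncorrelated potential.** With probability $1-o(1)$, we have $\max_x|v_x|\le N4^{-N}=o(g)$. Every perturbed eigenvector then has weight $1-o(1)$ on the unperturbed levels at distance less than $g/2$ from its energy. These levels share one value of $\tilde n_k$, so $|\langle2\tilde n_k-1\rangle|\ge1-o(1)$.

The difference of the one-particle projections defining $n_i$ and $\tilde n_k$ has nonzero eigenvalues $\pm\sqrt{1-p_k}$. Hence $\|n_i-\tilde n_k\|\le\sqrt\vartheta$, and for large $N$,

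$$|\langle2n_i-1\rangle|\ge1-2\sqrt\vartheta-o(1)\ge1-\epsilon .\qquad∎$$
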